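\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Diagonal cubic systems]{Hilbert's tenth problem for diagonal cubic
systems with one coprimality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a system of equations
$\sum_j a_{ij}x_j^3=0$ has a solution in non-negative integers with
$\gcd(x_1,x_2)=1$. We begin by showing that a rational function of degree at
most $3$ is constant if enough consecutive values of it come from rational
points on $x^3+y^3=9z^3$. This allows a diagonal system to multiply by ratios
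of coordinates of such points. By taking points that are $p$-adically close
together, we pass from these special multipliers to arbitrary ones. The proof
is unconditional and does not require the analogue of B\"uchi's problem for
cubes.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns systems of diagonal equations
\begin{equation}\label{eq:diag}
a_{i1}x_1^k+\cdots+a_{ir}x_r^k=b_i\qquad(i=1,\ldots,q)
\end{equation}
with integer coefficients. By the theorem of Davis, Putnam, Robinson and
Matiyasevich (\cite{DPR}, \cite{Mat}), every recursively enumerable subset of
$\NN=\{0,1,2,\ldots\}$ is Diophantine, so the solubility of general polynomial
equations is undecidable. The theorem does not tell us whether equations as
special as (\ref{eq:diag}) are already undecidable.

B\"uchi raised this question for $k=2$ (see \cite{Lip90}). He reduced it to the
statement that every sufficiently long sequence of integer squares with second
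differences equal to $2$ is a sequence of consecutive squares. Vojta
(\cite{Voj}) derived that statement from the Bombieri--Lang conjecture, and
Xiao (\cite{Xiao}) has announced an unconditional proof; see also
\cite{quint}.

Pheidas and Vidaux (\cite{PV05}) posed the question for general $k$ and
reduced it to a $k$th power version of B\"uchi's statement. They proved the
analogue for cubes in polynomial rings (\cite{PV08}). Pasten (\cite{Pas})
treated all $k$ over function fields and, assuming a conjecture of Vojta, over
number fields. Over $\ZZ$ or $\NN$, the undecidability results for $k\geq3$
that we know of all depend on unproved conjectures (see also
\cite[Section~1.1]{KNO}).

We take $k=3$, look for solutions in $\NN$, and require two of the unknowns to
be coprime, as is customary for generalised Fermat equations. Such conditions
cannot cause undecidability on their own: by the work of Bel'tyukov and
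Lipshitz (\cite{Bel}, \cite{Lip78}), linear systems with any number of them are
decidable. We show that in the presence of cubes a single one is enough, even
if all $b_i$ vanish. We have not been able to remove this condition, so the
question of Pheidas and Vidaux in its original form is not settled here. Nor
does our method apply to $k\geq4$. Our results are as follows.

\begin{theorem}\label{thrm:main}
Let $S\subset\NN$ be recursively enumerable. There are integers
$a_{ij},b_{ij}$ such that, for every $n\in\NN$, the system
$$\sum_{j=1}^r(a_{ij}+nb_{ij})\,x_j^3=0\qquad(i=1,\ldots,q)$$
has a solution $x_1,\ldots,x_r\in\NN$ with $\gcd(x_1,x_2)=1$ if and only if
$n\in S$. In particular, no algorithm decides whether a system of diagonal
cubic forms over $\ZZ$ has a common zero in non-negative integers with
$\gcd(x_1,x_2)=1$.
\end{theorem}

\begin{theorem}\label{thrm:def}
Multiplication on $\NN$ has a positive existential definition in terms of $0$,
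$1$, addition, the predicate ``is a cube'' and a single occurrence of the
predicate ``are coprime''.
\end{theorem}

\section{Rational functions with many values from $x^3+y^3=9z^3$}

Let $E$ be the elliptic curve $x^3+y^3=9z^3$ with origin $O=(1:-1:0)$. We put
$$P=(1:2:1),\qquad \xi=\frac{y^3}{x^3},\qquad X=\xi(E(\QQ)).$$
Since $9$ is not a cube, no rational point of $E$ has $xy=0$. Hence
$X\subset\QQ^*$. We fix a non-zero translation-invariant derivation $\delta$
of $\CC(E)$.

\begin{lemma}\label{lemma:curve}
The point $P$ has infinite order and $X$ is dense in $\RR$. There is a
constant $\kappa\in\CC^*$ such that
\begin{equation}\label{eq:ode}
(\delta\xi)^3=\kappa\,\xi^2(\xi+1)^2,
\end{equation}
and $\xi-8$ has a simple zero at $P$.
\end{lemma}
\begin{proof}
The curve has good reduction at $5$, and $\#E(\FF_5)=6$ because cubing
permutes $\FF_5$. So the order of the rational torsion subgroup divides $6$.
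Negation exchanges $x$ and $y$, so a point of order $2$ has $x=y$ and
$2x^3=9z^3$, and is not rational. The points killed by $3$ are the flexes,
given by $xyz=0$, and only $O$ is rational among them. Thus $P$ has infinite
order. The map $\xi:E(\RR)\to\PP^1(\RR)$ is a homeomorphism. It follows that
$E(\RR)$ is a circle, in which the multiples of $P$ are dense, and that $X$ is
dense in $\RR$.

Let $D_x,D_y,D_z$ be the divisors cut out on $E$ by the coordinate lines. They
are reduced, disjoint and of degree $3$. The divisors of $\xi$ and of
$\xi+1=9z^3/x^3$ are $3D_y-3D_x$ and $3D_z-3D_x$. Hence $\delta\xi$ has polar
divisor $4D_x$ and has double zeros along $D_y+D_z$, which leaves room for no
other zeros. Comparing divisors gives (\ref{eq:ode}). Finally, $\xi(P)=8$ and
$(\delta\xi)(P)\neq0$.
\end{proof}

Our aim is to show that $X$ cannot contain a long run of values of a
non-constant rational function of small degree, uniformly in the coefficients
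of the function. We rely on the following case of the Mordell--Lang
conjecture.

\begin{theorem}[Faltings, \cite{Fal}]\label{thrm:faltings}
Let $A$ be an abelian variety over a number field $K\subset\CC$ and let $B$ be
an irreducible closed subvariety of $A_\CC$. If $B\cap A(K)$ is Zariski dense
in $B$, then $B$ is a translate of an abelian subvariety.
\end{theorem}

Garcia-Fritz and Pasten (\cite{GP}) used a quantitative form of this theorem
on powers of an elliptic curve to bound arithmetic progressions among the
coordinates of rational points. Harrison, Mudgal and Schmidt (\cite{HMS}) treat
further patterns. Lemma~\ref{lemma:rigid} below is a statement of the same
kind. To rule out translates of positive dimension we differentiate, as is done
for B\"uchi's problem over rings of functions (\cite{PV08}, \cite{Pas}).

Let $F$ be an algebraically closed field of characteristic $0$ with a
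derivation $\partial$. We extend $\partial$ to $F(t)$ by $\partial t=0$. For
$f\in F(t)$ with $f\neq0,-1$ we write
$$I(f)=\frac{(\partial f)^3}{f^2(f+1)^2}.$$
The degree of a rational function means its degree as a map $\PP^1\to\PP^1$.

\begin{lemma}\label{lemma:diff}
Let $R\in F(t)$ with $1\leq\deg R\leq3$. Suppose that
$\partial\bigl(I(R(j))\bigr)=0$ for every $j\in\{1,\ldots,46\}$ with
$R(j)\notin\{0,-1,\infty\}$. Then $\partial R=0$.
\end{lemma}
\begin{proof}
Write $R=V/U$ with coprime $U,V\in F[t]$ of degree at most $3$. Then
$I(R)=G/H$, where
$$G=(U\partial V-V\partial U)^3,\qquad H=U^2V^2(U+V)^2.$$
Both have degree at most $18$, and $H$ has at most $9$ distinct roots.
Evaluation at an integer commutes with $\partial$, so the polynomial
$H\partial G-G\partial H$ has at least $37$ roots. Its degree is at most $36$.
We conclude that $\partial(I(R))=0$.

Suppose that $\partial R\neq0$, so that $I(R)\neq0$. At a point
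$\theta\in\PP^1(F)$ we use the local parameter $s=t-\theta$, or $s=1/t$ if
$\theta=\infty$. In either case $\partial s\in F$ and the local ring at
$\theta$ is stable under $\partial$. We call $\theta$ \emph{fixed} if
$\partial s=0$ and \emph{moving} otherwise. For $g\in F(t)^*$, the Leibniz rule
gives
$$\begin{array}{ll}
\ord_\theta\partial g\geq\ord_\theta g&\mbox{if $\theta$ is fixed},\\
\ord_\theta\partial g=\ord_\theta g-1&
   \mbox{if $\theta$ is moving and $\ord_\theta g\neq0$}.
\end{array}$$

Let $Z=R^{-1}(\{0,-1,\infty\})$ and let $e_\theta$ be the ramification index
of $R$ at $\theta$. For $\theta\in Z$ we apply these rules to $g=R$ or
$g=R+1$, and obtain
\begin{equation}\label{eq:ord}
\begin{array}{ll}
\ord_\theta I(R)\geq e_\theta&\mbox{if $\theta$ is fixed},\\
\ord_\theta I(R)=e_\theta-3&\mbox{if $\theta$ is moving}.
\end{array}
\end{equation}
Outside $Z$ the function $I(R)$ is regular, so it has no pole at any fixed
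point. Since $\partial(I(R))=0$, it has no pole at a moving point either.
Therefore $I(R)\in F^*$. Now (\ref{eq:ord}) shows that every $\theta\in Z$ is
moving and has $e_\theta=3$. It follows that $\#Z=\deg R$, and the
Riemann--Hurwitz formula gives the contradiction
$$2\deg R-2\geq\sum_{\theta\in Z}(e_\theta-1)=2\deg R.$$
\end{proof}

\begin{lemma}\label{lemma:rigid}
There is a positive integer $M$ such that every $R\in\QQ(t)$ of degree at most
$3$ with $R(1),\ldots,R(M)\in X$ is constant.
\end{lemma}
\begin{proof}
Let $\mathcal{R}$ be the set of $R\in\QQ(t)$ with $1\leq\deg R\leq3$ and
$R(1),\ldots,R(46)\in X$. We first show that $\mathcal{R}$ is finite.

Suppose it is not. For each $R\in\mathcal{R}$ choose
$(Q_1,\ldots,Q_{46})\in E(\QQ)^{46}$ with $\xi(Q_j)=R(j)$. Seven values
determine $R$, so we obtain infinitely many points. Their Zariski closure in
$E^{46}_\CC$ has an irreducible component $B$ of positive dimension, and the
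chosen points lying on $B$ are dense in $B$. By Theorem~\ref{thrm:faltings},
$B$ is a translate of an abelian subvariety. Let $\pi_j:B\to E$ be the
projections. Since $\xi$ has no rational pole, each $\xi\circ\pi_j$ is a
well-defined element of $\CC(B)$.

Let $Y\subset E^{46}_\CC$ be the set of points $(Q_j)$ for which some rational
function $R$ of degree $1$, $2$ or $3$ satisfies $R(j)=\xi(Q_j)$ for all $j$.
The rational functions of a given degree form a quasi-projective variety, so
$Y$ is constructible by Chevalley's theorem. As $Y\cap B$ is dense in $B$, it
contains the generic point of $B$. Thus, if $F$ is an algebraic closure of
$\CC(B)$, there is an $R\in F(t)$ with $1\leq\deg R\leq3$ and
$$R(j)=\xi\circ\pi_j\qquad(j=1,\ldots,46).$$

Choose a non-zero translation-invariant vector field on $E^{46}_\CC$ that is
tangent to $B$. Its components are $\alpha_1\delta,\ldots,\alpha_{46}\delta$,
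with $\alpha_j\in\CC$ not all zero. It defines a $\CC$-linear derivation
$\partial$ of $\CC(B)$, which extends to $F$, and
\begin{equation}\label{eq:chain}
\partial(R(j))=\alpha_j\cdot(\delta\xi)\circ\pi_j.
\end{equation}
By (\ref{eq:ode}) we have $I(R(j))=\kappa\alpha_j^3\in\CC$ whenever
$R(j)\neq0,-1$. Lemma~\ref{lemma:diff} gives $\partial R=0$, so the left-hand
side of (\ref{eq:chain}) vanishes for all $j$. However, if $\alpha_j\neq0$,
then $\pi_j$ is dominant and the right-hand side is non-zero. This
contradiction shows that $\mathcal{R}$ is finite.

Let $N=\#\mathcal{R}$ and put $M=46+N$. If a function $R$ as in the statement
were non-constant, then $R(t),R(t+1),\ldots,R(t+N)$ would be $N+1$ distinct
elements of $\mathcal{R}$.
\end{proof}

\section{Relations defined by diagonal cubic systems}

From here on, quantified variables range over $\NN$. We call a relation
$\Phi(w_1,\ldots,w_s)$ \emph{diagonal} if there is a finite system of
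homogeneous linear equations over $\ZZ$ in
$$w_1,\ldots,w_s,x_1^3,\ldots,x_r^3$$
that has a solution $x_1,\ldots,x_r\in\NN$ precisely when
$\Phi(w_1,\ldots,w_s)$ holds. Conjunctions of diagonal relations are diagonal.
By the Wieferich--Kempner theorem (\cite[Chapter~2]{Nat}), every element of
$\NN$ is a sum of nine non-negative cubes. Hence diagonal relations are closed
under existential quantification. In particular, weak homogeneous linear
inequalities are diagonal.

We call $(u,v)$ a \emph{cubic pair} if
$$u=x^3,\qquad v=y^3,\qquad u+v=9z^3$$
for some $x,y,z\in\NN$. This is a diagonal relation. A cubic pair is
\emph{primitive} if $\gcd(u,v)=1$. Any cubic pair other than $(0,0)$ has
$u,v\geq1$ and $v/u\in X$.

Conversely, every positive element of $X$ equals $v/u$ for a primitive cubic
pair. Indeed, take a corresponding point of $E$ with integer coordinates and
$\gcd(x,y,z)=1$. The coordinates have the same sign, so we may take them
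positive, and a prime dividing $x$ and $y$ would also divide $z$. By
Lemma~\ref{lemma:curve}, there are therefore primitive cubic pairs with $v/u$,
and hence $v$, arbitrarily large.

The next lemma starts from B\"uchi's device of testing a polynomial at
consecutive integers. We cannot show that a polynomial passing the test is a
cube. Instead we test two polynomials together and show that they are
proportional.

\begin{lemma}\label{lemma:prop}
There is a diagonal relation $\Pi(u,v;w,w')$ with the following properties.
\begin{itemize}
\item[(a)] If $\Pi(u,v;w,w')$ holds, then $uw'=vw$.
\item[(b)] If $(u,v)$ is a cubic pair and $s\in\NN$, then $\Pi(u,v;su,sv)$
holds.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be as in Lemma~\ref{lemma:rigid}. We let $\Pi(u,v;w,w')$ assert that
there are $c,d,c',d'$ such that the polynomials
$$U(t)=ut^3+3wt^2+3ct+d,\qquad V(t)=vt^3+3w't^2+3c't+d'$$
give a cubic pair $(U(j),V(j))$ for each $j=1,\ldots,M$. This relation is
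diagonal.

Suppose it holds. If $U=0$, then $u=w=0$ and (a) is clear. Otherwise $U(j)>0$
for all $j\geq1$, so $V(j)/U(j)\in X$ for $j=1,\ldots,M$.
Lemma~\ref{lemma:rigid} shows that $V=\lambda U$ for a constant $\lambda$. Then
$v=\lambda u$ and $w'=\lambda w$, which proves (a).

For (b), take $U(t)=u(t+s)^3$ and $V(t)=v(t+s)^3$.
\end{proof}

Thus we can multiply by positive elements of $X$. This set is very sparse, but
two of its elements suffice to produce any prescribed residue class. Reading
off an integer $k$ from the effect of multiplication by $k$ near the origin of
an elliptic curve is an idea of Denef (\cite{Den}); see also Poonen
(\cite{Poo}).

\begin{lemma}\label{lemma:approx}
Let $k,m$ be positive integers. There are positive $\xi_1,\xi_2\in X$ with
$\xi_1>8$ such that
$$\eta=\frac{\xi_2-8}{\xi_1-8}$$
is positive, the denominators of $\xi_1,\xi_2,\eta$ are prime to $m$, and
$\eta\equiv k\pmod m$.
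\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:curve}, the function $\tau(Q)=\xi(P+Q)-8$ is a local
parameter at $O$. Multiplication by $k$ acts on the tangent space at $O$ as the
scalar $k$. Hence the rational function $\tau(kQ)/\tau(Q)$ is regular at $O$,
with value $k$. Put
$$\xi_1=\xi(P+Q),\qquad\xi_2=\xi(P+kQ).$$
In any completion of $\QQ$, the triple $(\xi_1,\xi_2,\eta)$ tends to $(8,8,k)$
as $Q$ tends to $O$.

The group $E(\RR)\times\prod_{p\mid m}E(\QQ_p)$ is compact and $P$ has infinite
order. So every neighbourhood of the identity in this group contains a multiple
$Q\neq O$ of $P$. If the neighbourhood is small enough, then both $Q$ and $-Q$
meet all the requirements, except possibly $\xi_1>8$. Moreover $\tau(Q)$ and
$\tau(-Q)$ then have opposite signs, so one of $\pm Q$ meets that requirement
too.
\end{proof}

We now use these multipliers to establish a congruence, and turn it into an
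equality by bounding the variables. This is where coprimality enters. For a
primitive pair $(u,v)$, the same number $v$ supplies both the bound and the
modulus.

\begin{lemma}\label{lemma:det}
There is a diagonal relation $\Delta(u,v;a_1,a_2,a_3,a_4)$ such that the
following hold for every primitive cubic pair $(u,v)$.
\begin{itemize}
\item[(a)] If $\Delta(u,v;a_1,a_2,a_3,a_4)$ holds, then $a_1a_4=a_2a_3$.
\item[(b)] If $a_1,\ldots,a_4\leq v$, and $a_2=ka_1$ and $a_4=ka_3$ for some
$k\in\NN$, then $\Delta(u,v;a_1,a_2,a_3,a_4)$ holds.
\end{itemize}
\end{lemma}
\begin{proof}
We let $\Delta$ assert the existence of $u_1,v_1,u_2,v_2$ and of
$A_i,A_i',w_i,w_i',w_i''$ for $i=1,\ldots,4$, subject to three groups of
conditions. The first is, for $i=1,\ldots,4$,
\begin{equation}\label{eq:c1}
a_i\leq v,\quad A_i=a_i+2w_i,\quad
\Pi(u,v;w_i',w_i),\quad\Pi(u,v;w_i'',w_i').
\end{equation}
The second is
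\begin{equation}\label{eq:c2}
u_1\geq u,\qquad u_2\geq u,\qquad v_1\geq8u_1+u.
\end{equation}
The third is, for $(i,j)=(1,2)$ and $(i,j)=(3,4)$,
\begin{equation}\label{eq:c3}
\Pi(u_2,v_2;A_i,A_i'),\quad\Pi(u_1,v_1;A_j,A_j'),\quad
A_i'-8A_i=A_j'-8A_j.
\end{equation}
This relation is diagonal. Let $(u,v)$ be a primitive cubic pair and put
$m=2v^2$.

Suppose that $\Delta$ holds. By (\ref{eq:c1}) and Lemma~\ref{lemma:prop}(a) we
have $uw_i=vw_i'$ and $uw_i'=vw_i''$, so $u^2w_i=v^2w_i''$. Since
$\gcd(u,v)=1$, it follows that $v^2\mid w_i$ and that $A_i\equiv a_i\pmod m$.

As $u\geq1$, the conditions (\ref{eq:c2}) show that $\xi_1=v_1/u_1$ and
$\xi_2=v_2/u_2$ are defined and that $\xi_1>8$. From (\ref{eq:c3}) we get
$(\xi_2-8)A_i=(\xi_1-8)A_j$. Hence $A_2=\eta A_1$ and $A_4=\eta A_3$, with
$\eta=(\xi_2-8)/(\xi_1-8)$. Therefore $A_1A_4=A_2A_3$ and
$$a_1a_4\equiv a_2a_3\pmod m.$$
Both sides lie between $0$ and $v^2<m$, so they are equal. This proves (a).

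For (b), apply Lemma~\ref{lemma:approx} to $k+m$ and $m$. Write
$\xi_1=v_1/u_1$ and $\xi_2=v_2/u_2$ with primitive cubic pairs. Then $u_1u_2$
is prime to $m$ and $v_1-8u_1\geq1$. We multiply both pairs by the cube of a
large integer prime to $m$. They remain cubic pairs, $u_1u_2$ remains prime to
$m$, and now (\ref{eq:c2}) holds.

Let $L$ be the product of $u_1u_2$ and the denominator of $\eta$. It is prime
to $m$. For $(i,j)=(1,2),(3,4)$, choose a positive multiple $A_i$ of $L$ with
$A_i\equiv a_i\pmod m$ and put
$$A_j=\eta A_i,\qquad A_i'=\xi_2A_i,\qquad A_j'=\xi_1A_j.$$
Then $A_i$ is a positive multiple of $u_2$ and $A_j$ is a positive multiple of
$u_1$. So (\ref{eq:c3}) follows from Lemma~\ref{lemma:prop}(b) and the
definition of $\eta$. We also have $A_j\equiv ka_i=a_j\pmod m$.

Since $\eta>0$, we can take $A_1$ and $A_3$ so large that $A_i\geq a_i$ for all
four indices. Then $A_i=a_i+2s_iv^2$ with $s_i\in\NN$. By
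Lemma~\ref{lemma:prop}(b), the conditions (\ref{eq:c1}) hold with
$$w_i=s_iv^2,\qquad w_i'=s_iuv,\qquad w_i''=s_iu^2.$$
\end{proof}

\section{Proofs of Theorems~\ref{thrm:main} and \ref{thrm:def}}

Let $S\subset\NN$ be recursively enumerable. By \cite{DPR} and \cite{Mat}, the
set $S$ is Diophantine. Introducing an unknown for each intermediate sum and
product, we obtain a finite system $\Sigma$ of equations in $n_0,\ldots,n_s$,
each of one of the forms
$$n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l,$$
such that $n\in S$ if and only if $\Sigma$ has a solution in $\NN$ with
$n_0=n$.

To make $\Sigma$ homogeneous, we represent $n_i$ by $w_i=n_iu$, where $(u,v)$
is a primitive cubic pair. We impose the conditions
\begin{equation}\label{eq:base}
u=x_1^3,\qquad v=x_2^3,\qquad u+v=9x_3^3,\qquad w_0=nu,
\end{equation}
together with $\Pi(u,v;w_i,w_i')$ for $i=0,\ldots,s$, and one condition for
each equation of $\Sigma$ according to the following table.
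$$\begin{array}{c|c}
\mbox{equation}&\mbox{condition}\\
\hline
n_i=1&w_i=u\\
n_i+n_j=n_l&w_i+w_j=w_l\\
n_in_j=n_l&\Delta(u,v;u,w_i,w_j,w_l)
\end{array}$$
We write out every occurrence of $\Pi$ and $\Delta$ with its own auxiliary
unknowns, substitute $x_1^3$ and $x_2^3$ for $u$ and $v$, and replace each $w_i$
and $w_i'$ by a sum of nine new cubes. The result is a system of homogeneous
diagonal cubic equations. It depends on $n$ only through the coefficient of
$x_1^3$ in the last equation of (\ref{eq:base}), so it has the shape required
in Theorem~\ref{thrm:main}.

Suppose that this system has a solution in $\NN$ with $\gcd(x_1,x_2)=1$. Then
$(u,v)$ is a primitive cubic pair, and in particular $u\geq1$.
Lemma~\ref{lemma:prop}(a) gives $uw_i'=vw_i$, so $n_i=w_i/u$ lies in $\NN$. By
Lemma~\ref{lemma:det}(a), a condition from the last row of the table implies
that $uw_l=w_iw_j$, that is, $n_l=n_in_j$. The other equations of $\Sigma$
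clearly hold, and $n_0=n$. Hence $n\in S$.

Conversely, let $n_0=n,n_1,\ldots,n_s$ be a solution of $\Sigma$. Choose a
primitive cubic pair with
$$v/u\geq\max(1,n_0,\ldots,n_s)$$
and put $w_i=n_iu$ and $w_i'=n_iv$. The linear conditions are satisfied, and
the conditions involving $\Pi$ hold by Lemma~\ref{lemma:prop}(b). If
$n_in_j=n_l$ is an equation of $\Sigma$, then $w_i=n_iu$ and $w_l=n_iw_j$, and
$u,w_i,w_j,w_l\leq v$. So $\Delta(u,v;u,w_i,w_j,w_l)$ holds by
Lemma~\ref{lemma:det}(b). We thus have a solution in $\NN$ with
$\gcd(x_1,x_2)=1$.

This proves the first assertion of Theorem~\ref{thrm:main}. The second follows
by taking for $S$ a recursively enumerable set that is not recursive.

For Theorem~\ref{thrm:def}, let $a,b,c\in\NN$. We claim that $ab=c$ if and
only if there are $u,v\in\NN$ such that
$$(u,v)\mbox{ is a cubic pair},\qquad\gcd(u,v)=1,\qquad
\Delta(u,v;1,a,b,c).$$
These conditions imply $ab=c$ by Lemma~\ref{lemma:det}(a). If $ab=c$, we choose
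a primitive cubic pair with $v\geq\max(1,a,b,c)$ and apply
Lemma~\ref{lemma:det}(b) with $k=a$. Every diagonal relation is positive
existential in $0$, addition and the predicate ``is a cube'', so the claim
proves the theorem.\qed

\end{document}
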